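\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\bt{\boldsymbol{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title[Nonexistence of extremizers via affine arclength]{Nonexistence of extremizers for short convex arcs via affine arclength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Oliveira e Silva: near a sufficiently pronounced minimum of the curvature $\kappa$ of a planar convex curve, the Tomas--Stein inequality has no extremizers, and extremizing sequences concentrate. Both conclusions are read off from one weighted inequality, obtained by applying Plancherel's theorem on half-planes. The argument also relaxes the original hypothesis $\kappa_{ss}>3\kappa^3$ to $\kappa_{ss}>\frac32\kappa^3$, where the factor $\frac32$ is best possible.
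\end{abstract}

\maketitle

\section{Introduction}

This note revisits the problem studied by Oliveira e Silva in \cite{OS1,OS2}. Let $\Gamma\subset\R^2$ be a compact arc of a smooth convex curve, with arclength parameter $s$, arclength measure $\sigma$ and curvature $\kappa>0$. Write $\widehat{f\sigma}(x)=\int_\Gamma e^{-ix\cdot z}f(z)\,d\sigma(z)$. The Tomas--Stein inequality \cite{T} reads
\begin{equation}\label{TS}
\|\widehat{f\sigma}\|_{L^6(\R^2)}\leq \mathbf{C}[\Gamma]\,\|f\|_{L^2(\sigma)},
\end{equation}
where $\mathbf C[\Gamma]$ stands for the least admissible constant. A nonzero $f\in L^2(\sigma)$ which gives equality in \eqref{TS} is called an extremizer. A sequence $\{f_n\}$ in the unit ball of $L^2(\sigma)$ is called extremizing if $\|\widehat{f_n\sigma}\|_6\to\mathbf C[\Gamma]$. The benchmark for $\mathbf C[\Gamma]$ is
$$\mathbf C_F[\lambda]:=\Big(\frac{(2\pi)^3}{\sqrt3\,\lambda}\Big)^{1/6},$$
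the sharp constant for the parabola $\{(y,\lambda y^2/2)\}$ with projection measure, found by Foschi \cite{F} and by Hundertmark and Zharnitsky \cite{HZ}.

Whether $\mathbf C[\Gamma]$ is attained depends on the behavior of $\kappa$ at its minima. According to \cite{OS1}, extremizers exist if no two tangents of $\Gamma$ are parallel and $\kappa_{ss}<\frac32\kappa^3$ at every global minimum of $\kappa$. In the other direction, the main theorem of \cite{OS2} asserts that if $\kappa_{ss}>3\kappa^3$ at a global minimum $p_0$, then the inequality for a small neighborhood of $p_0$ has no extremizers, and has an extremizing sequence which concentrates at $p_0$ in the following sense.

\begin{definition}
Let $\|f_n\|_{L^2(\sigma)}\to1$. We say that $\{f_n\}$ concentrates at $p\in\Gamma$ if
$$\lim_{n\to\infty}\int_{\Gamma\setminus V}|f_n|^2\,d\sigma=0\quad\text{for every neighborhood $V$ of $p$.}$$
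\end{definition}

The proof in \cite{OS2}, which is the only one we know of, follows the scheme of Foschi \cite{F} and Quilodr\'an \cite{Q} and locates the maximum of $\sigma\ast\sigma\ast\sigma$. This requires a formula for the convolution in terms of an implicitly defined function, a substitution which makes it smooth up to the boundary of its support, and the computation of a Hessian. To show that all extremizing sequences concentrate, it then invokes the concentration-compactness theory of \cite{OS1}. The later comparison principle of Oliveira e Silva and Quilodr\'an \cite{OSQ} also gives nonexistence through a pointwise bound for a triple convolution, but it concerns projection measure rather than arclength.

Our proof needs none of these tools, and it gives a stronger statement.

\begin{theorem}\label{main}
Let $\Gamma$ be as above, and let $p_0\in\Gamma$ be a local minimum of the curvature, possibly an endpoint of $\Gamma$, at which
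\begin{equation}\label{hyp}
\frac{d^2\kappa}{ds^2}(p_0)>\frac32\,\kappa(p_0)^3.
\end{equation}
Then every sufficiently short compact subarc $\Gamma_0\ni p_0$ satisfies $\mathbf C[\Gamma_0]=\mathbf C_F[\kappa(p_0)]$. Inequality \eqref{TS} for $\Gamma_0$ has no extremizers, and all of its extremizing sequences concentrate at $p_0$.
\end{theorem}

\noindent Since extremizing sequences always exist, this contains the main theorem of \cite{OS2}.\footnote{In \cite{OS2}, as here, the concentrating sequence is extremizing for the local inequality; see \cite[Theorem 3]{OS2}. One cannot ask for it to be extremizing for all of $\Gamma$. Indeed, if $\kappa_{ss}<\frac32\kappa^3$ at a second, interior, global minimum, then $\mathbf C[\Gamma]>\mathbf C_F[\kappa(p_0)]$ by \cite{OS1}.}

\medskip
{\bf Notation.}
For $v,v'\in\R^2$ we put $v\wedge v':=\det(v,v')$. Points of $\R^3$ are written $\bt=(t_1,t_2,t_3)$, and the indices $i,j$ run over $\{1,2,3\}$. The positive constants $c,c',C$, and those implicit in $O(\cdot)$, depend only on $\Gamma$ and $p_0$. In particular they do not depend on the subarc.

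\section{Proof of Theorem \ref{main}}

We first fix coordinates. Dilating the curve by a factor $\lambda$ divides $\kappa$ by $\lambda$, multiplies $\mathbf C[\Gamma_0]^6$ by $\lambda$, and preserves \eqref{hyp}. We may therefore suppose that $\kappa(p_0)=1$. After a rigid motion, $p_0$ is the origin, and the unit tangent $T$ and inner unit normal $N$ equal $(1,0)$ and $(0,1)$ there.

Parametrize $\Gamma$ by \emph{affine arclength} $t$, that is, let $dt=\kappa^{1/3}ds$ and $\gamma(0)=p_0$. Functions on the curve will be regarded as functions of $t$, and primes will denote derivatives in $t$. With $w:=\kappa^{-1/3}$ we have $d\sigma=w\,dt$, and the Frenet equations become $T'=w^{-2}N$ and $N'=-w^{-2}T$. Hence
\begin{equation}\label{frenet}
\gamma'=wT,\qquad \gamma''=w'T+w^{-1}N,\qquad \gamma'''=-k\gamma',\quad\text{where } k:=w^{-4}-w''/w
\end{equation}
is the affine curvature. The wedge products of $\gamma'$ with $\gamma''$, $\gamma'''$ and $\gamma''''$ are thus $1$, $0$ and $-k$, and Taylor's formula gives
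\begin{equation}\label{wedge}
\gamma'(u)\wedge\gamma'(t)=(t-u)-\frac{k(u)}{6}(t-u)^3+O(|t-u|^4).
\end{equation}

We shall prove the following quantitative form of Theorem \ref{main}.

\begin{theorem}\label{local}
Under the hypotheses of Theorem \ref{main} and with the above normalization, there exist $r,c>0$ with the following property. Let $\Gamma_0=\gamma(I)$ be a compact subarc with $0\in I\subset[-r,r]$. If $f$ is supported in $\Gamma_0$ and $\|f\|_{L^2(\sigma)}=1$, then
\begin{equation}\label{deficit}
\|\widehat{f\sigma}\|_6^6\leq\frac{(2\pi)^3}{\sqrt3}\Big(1-c\int_I t^2|f|^2\,d\sigma\Big).
\end{equation}
Moreover, $\mathbf C[\Gamma_0]^6=(2\pi)^3/\sqrt3$.
\end{theorem}

Theorem \ref{main} is an immediate consequence. An extremizer of norm one would satisfy $\int t^2|f|^2d\sigma=0$, which is impossible. An extremizing sequence has $\|f_n\|_2\to1$, so \eqref{deficit} applied to $f_n/\|f_n\|_2$ gives $\int t^2|f_n|^2d\sigma\to0$. By Chebyshev's inequality, it concentrates at $p_0$.

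The plan for \eqref{deficit} is to write $(\widehat{f\sigma})^3$ as an integral over $I^3$, and to slice this cube by the half-planes bounded by its diagonal. On each slice the map $\bt\mapsto\sum_i\gamma(t_i)$ is injective, so we can change variables and use Plancherel's theorem, in the manner of Fefferman's bilinear argument \cite{Fe}. For the parabola, this amounts to the averaging over rotations about the diagonal in \cite{HZ}; see also \cite{F}. The cylindrical coordinates, the quartic identity and the Gaussian trial functions below all appear in \cite{OS2}. The idea of keeping a kernel inside the multilinear integral, and then discarding the square of a first moment, was used for the Schr\"odinger equation by Carneiro \cite{C}. Affine arclength has been standard in restriction theory since the work of Sj\"olin \cite{S}. Its role here is to make the Jacobian on a slice independent of the slice, to the order that matters.

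\begin{proof}[Proof of Theorem \ref{local}]
Take $r$ so small that the first coordinate of $\gamma'$ is positive on $I$. Then $\Gamma_0$ is the graph of a strictly convex function, traversed from left to right. Let $d\mu:=|f|^2w\,dt$, a probability measure on $I$. For $\bt\in I^3$ off the diagonal $t_1=t_2=t_3$, define
$$Q:=\sum_{i<j}(t_j-t_i)^2,\qquad D:=\frac1Q\sum_{i<j}(t_j-t_i)\,\gamma'(t_i)\wedge\gamma'(t_j),\qquad K:=\frac{w(t_1)w(t_2)w(t_3)}{D}.$$

\begin{claim}\label{slicing}
We have $D>0$ and
$$\|\widehat{f\sigma}\|_6^6\leq\frac{(2\pi)^3}{\sqrt3}\int_{I^3}K\,d\mu^{\otimes3}.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{slicing}]
Let $S$ be the unit circle in the plane $\omega_1+\omega_2+\omega_3=0$, with arclength measure $d\omega$. We use the cylindrical coordinates
$$t_i=m+\rho\,\omega_i\qquad(m\in\R,\ \rho>0,\ \omega\in S),$$
in which $d\bt=\sqrt3\,\rho\,dm\,d\rho\,d\omega$ and $Q=3\rho^2$. For fixed $\omega$, let $\Omega_\omega$ be the open set of those $(m,\rho)$ for which $\bt$ is interior to $I^3$, and let
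$$\Phi_\omega:\Omega_\omega\to\R^2,\qquad\Phi_\omega(m,\rho):=\gamma(t_1)+\gamma(t_2)+\gamma(t_3).$$

Take two points $(m,\rho),(\tilde m,\tilde\rho)\in\Omega_\omega$, with coordinates $t_i$ and $\tilde t_i$, and consider the vectors $v_i:=\int_0^1\gamma'((1-u)t_i+u\tilde t_i)\,du$. Since $\gamma(\tilde t_i)-\gamma(t_i)=(\tilde t_i-t_i)v_i$,
\begin{equation}\label{difference}
\Phi_\omega(\tilde m,\tilde\rho)-\Phi_\omega(m,\rho)=(\tilde m-m)\sum_iv_i+(\tilde\rho-\rho)\sum_i\omega_iv_i.
\end{equation}
The vector $v_i$ points to the right and is parallel to the chord joining $\gamma(t_i)$ and $\gamma(\tilde t_i)$, or to the tangent if these points coincide. If $\omega_i<\omega_j$, then $t_i<t_j$ and $\tilde t_i<\tilde t_j$, so by strict convexity $v_j$ has larger slope than $v_i$; that is, $v_i\wedge v_j>0$. As the $\omega_i$ are not all equal,
\begin{equation}\label{determinant}
\Big(\sum_iv_i\Big)\wedge\Big(\sum_i\omega_iv_i\Big)=\sum_{i<j}(\omega_j-\omega_i)\,v_i\wedge v_j>0.
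\end{equation}
By \eqref{difference} and \eqref{determinant}, $\Phi_\omega$ is injective. When the two points coincide, $v_i=\gamma'(t_i)$, and \eqref{determinant} says that the Jacobian of $\Phi_\omega$ equals $QD/\rho=3\rho D$ and is positive.

Now put $F(\bt):=\prod_if(t_i)w(t_i)$, an integrable function on $I^3$. By Fubini's theorem,
$$\widehat{f\sigma}(x)^3=\sqrt3\int_SU_\omega(x)\,d\omega,\qquad U_\omega(x):=\int_{\Omega_\omega}e^{-ix\cdot\Phi_\omega}F\,\rho\,dm\,d\rho.$$
For almost every $\omega$, the change of variables $z=\Phi_\omega(m,\rho)$ exhibits $U_\omega$ as the Fourier transform of the function $\frac{F}{3D}\circ\Phi_\omega^{-1}$, extended by zero. Applying Plancherel's theorem and changing variables back, we find
$$\|U_\omega\|_2^2=\frac{(2\pi)^2}{3}\int_{\Omega_\omega}\frac{|F|^2}{D}\,\rho\,dm\,d\rho.$$
The Cauchy--Schwarz inequality on $S$ now yields
$$\|\widehat{f\sigma}\|_6^6\leq3\cdot2\pi\int_S\|U_\omega\|_2^2\,d\omega=\frac{(2\pi)^3}{\sqrt3}\int_{I^3}\frac{|F|^2}{D}\,d\bt,$$
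and $|F|^2D^{-1}d\bt=K\,d\mu^{\otimes3}$.
\end{proof}

Next we estimate the kernel. Three numbers with sum zero satisfy $2(x^4+y^4+z^4)=(x^2+y^2+z^2)^2$, and so $\sum_{i<j}(t_j-t_i)^4=Q^2/2$. Inserting \eqref{wedge} in the definition of $D$, with $k(t_i)=k(0)+O(|\bt|)$, we obtain
$$D=1-\frac{k(0)}{12}\,Q+O(|\bt|^3).$$
The product $w(t_1)w(t_2)w(t_3)$ is $1+O(|\bt|)$, and by the inequality of arithmetic and geometric means it is at most $\frac13\sum_i\kappa(t_i)^{-1}$. Therefore, if $r$ is small,
\begin{equation}\label{kernel}
\begin{split}
K&=w(t_1)w(t_2)w(t_3)+\frac{k(0)}{12}\,Q+O(|\bt|^3)\\
&\leq\frac13\sum_i\Big(\frac1{\kappa(t_i)}+C|t_i|^3\Big)+\frac{|k(0)|}{12}\,Q.
\end{split}
\end{equation}
Since $\mu$ is a probability measure,
\begin{equation}\label{variance}
\int_{I^3}Q\,d\mu^{\otimes3}=6\int_It^2\,d\mu-6\Big(\int_It\,d\mu\Big)^2\leq6\int_It^2\,d\mu.
\end{equation}
It follows that
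$$\int_{I^3}K\,d\mu^{\otimes3}\leq\int_Ih\,d\mu,\qquad\text{where } h(t):=\frac1{\kappa(t)}+\frac{|k(0)|}{2}\,t^2+C|t|^3.$$

Suppose that $\kappa'(0)=0$, as is the case at an interior minimum, and let $b:=\kappa_{ss}(p_0)>\frac32$. Then $\kappa''(0)=b$ and $w''(0)=-b/3$, so \eqref{frenet} gives $k(0)=1+b/3$. Thus
$$h(t)=1-\frac b2\,t^2+\Big(\frac12+\frac b6\Big)t^2+O(|t|^3)=1-\frac13\Big(b-\frac32\Big)t^2+O(|t|^3).$$
If instead $\kappa'(0)\neq0$, then the minimum $p_0$ is an endpoint of $\Gamma$, and $h(t)=1-|\kappa'(0)||t|+O(t^2)$ on $I$. In both cases $h(t)\leq1-ct^2$ on $I$ once $r$ and $c$ are small enough. Together with Claim \ref{slicing}, this proves \eqref{deficit}.

\medskip
It remains to show that $\mathbf C[\Gamma_0]^6\geq(2\pi)^3/\sqrt3$. Fix an interior point $a$ of $I$, and let $f_\delta(t):=e^{-(t-a)^2/(2\delta^2)}$ for $t\in I$. Given $y\in\R^2$, define $x_\delta(y)\in\R^2$ by
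$$x_\delta(y)\cdot\gamma'(a)=y_1/\delta,\qquad x_\delta(y)\cdot\gamma''(a)=y_2/\delta^2.$$
Because $\gamma'\wedge\gamma''=1$, the linear map $x_\delta$ has determinant $\delta^{-3}$. For fixed $y$ and $u$, Taylor's formula shows that $x_\delta(y)\cdot(\gamma(a+\delta u)-\gamma(a))\to y_1u+y_2u^2/2$ as $\delta\to0^+$. Substituting $t=a+\delta u$ and using dominated convergence, we get $\delta^{-1}\|f_\delta\|_{L^2(\sigma)}^2\to\sqrt\pi\,w(a)$ and
$$\delta^{-1}\big|\widehat{f_\delta\sigma}(x_\delta(y))\big|\to w(a)\Big|\int_\R e^{-(1+iy_2)u^2/2-iy_1u}\,du\Big|=\frac{\sqrt{2\pi}\,w(a)}{(1+y_2^2)^{1/4}}\,e^{-\frac{y_1^2}{2(1+y_2^2)}}.$$
By Fatou's lemma,
$$\mathbf C[\Gamma_0]^6\geq\liminf_{\delta\to0^+}\frac{\delta^{-3}\|\widehat{f_\delta\sigma}\|_6^6}{\delta^{-3}\|f_\delta\|_{L^2(\sigma)}^6}\geq\frac{(2\pi)^3w(a)^3}{\pi^{3/2}}\int_{\R^2}\frac{e^{-3y_1^2/(1+y_2^2)}}{(1+y_2^2)^{3/2}}\,dy=\frac{(2\pi)^3}{\sqrt3\,\kappa(a)}.$$
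Letting $a\to0$ finishes the proof.
\end{proof}

We close by comparing the thresholds in \cite{OS1} and \cite{OS2}, for an interior minimum $p_0$ with $\kappa(p_0)=1$ and $\kappa_{ss}(p_0)=b$. If one uses the pointwise bound $Q\leq3|\bt|^2$ in place of \eqref{variance}, then \eqref{kernel} gives
$$K\leq1-\frac{b-3}{12}\,|\bt|^2+O(|\bt|^3).$$
The proof of Claim \ref{slicing}, applied to a constant function, shows that the triple convolution of arclength measure on $\Gamma_0$ has density $\frac1{\sqrt3}\int_SK\circ\Phi_\omega^{-1}\,d\omega$. When $b>3$, this density is therefore at most $\frac{2\pi}{\sqrt3}(1-c'|z|^2)$ at the point $z$. This is a quantitative form of the strict maximum at the origin, of height $2\pi/\sqrt3$, on which \cite{OS2} is based. The improvement from $3$ to $\frac32$ comes entirely from integrating $Q$ against a product measure.

No further improvement of the factor is possible. If $0<b<\frac32$, then $p_0$ is the only minimum of the curvature on short arcs around it, and these arcs have extremizers by \cite{OS1}. The question posed at the end of \cite{OS2} is whether extremizers exist for $\frac32\leq b\leq3$. For short arcs, Theorem \ref{main} answers it negatively except at the left endpoint, which our second order expansion does not decide.

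\begin{question}
When $\kappa_{ss}(p_0)=\frac32\kappa(p_0)^3$, which condition on the higher derivatives of $\kappa$ determines whether short arcs around $p_0$ have extremizers?
\end{question}

\end{document}
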